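\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\e{\varepsilon}

\begin{document}

\title{Hyperbolic Anderson Model\\ beyond Dalang's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the wave equation on $\bR^d$ with a linear multiplicative Gaussian noise of covariance $\gamma(t-s)f(x-y)$, interpreted in the Skorohod sense. Balan and Song solved this equation under Dalang's condition. We solve it under a weaker condition, for every $d$ and every $\gamma$. This condition is also necessary if $d\le 3$, if $d\le 5$ and $\gamma$ has a power-type singularity, and in every dimension for Riesz and fractional kernels $f$ of order greater than two. In particular, the criterion of Chen, Deya, Song and Tindel for time-fractional noise in dimension $d\le 3$ remains true for $d=4,5$. We show that it does not extend to any dimension $d\ge 7$. We also obtain H\"older exponents which depend on $\gamma$ and are optimal in mean square for time-fractional noise.
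\end{abstract}

\section{Introduction}

The subject of this article is the Hyperbolic Anderson Model with intensity $\theta>0$:
\begin{equation}
\left\{\begin{array}{rcl}
\displaystyle \frac{\partial^2 u}{\partial t^2}(t,x) & = & \Delta u(t,x)+\theta\, u(t,x)\dot{W}(t,x), \quad t>0,\ x \in \bR^d, \\[2ex]
u(0,x) & = & 1, \qquad \displaystyle \frac{\partial u}{\partial t}(0,x) \ = \ 0, \quad x \in \bR^d.
\end{array}\right. \label{wave}
\end{equation}
The noise $\dot W$ is centered Gaussian with covariance $\gamma(t-s)f(x-y)$. The functions $\gamma:\bR\to[0,\infty]$ and $f:\bR^d\to[0,\infty]$ are symmetric, locally integrable and not a.e.\ zero. They are the Fourier transforms of non-negative tempered measures $\nu$ and $\mu$. Solutions are taken in the Skorohod sense (Definition \ref{def-sol}). We call \eqref{wave} {\em locally solvable} if it has a solution on $[0,T]$ for some $\theta,T>0$, and {\em globally solvable} if it has one for all $\theta,T>0$.

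For noise which is white in time, the equation was solved in \cite{dalang99} for $d\le3$, and in \cite{CD08} for all $d$, under Dalang's condition
\begin{equation}
\label{Dalang}
\int_{\bR^d}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty.
\end{equation}
Extending \cite{balan12}, Balan and Song \cite{BS17} proved that \eqref{Dalang} is sufficient for every $d$ and every $\gamma$ (with $\mu$ absolutely continuous if $d\ge3$). They also proved H\"older continuity, with the exponents of the white noise case.

These results do not take advantage of the correlation in time. For additive noise, such correlation is known to weaken \eqref{Dalang}; see \cite{BT10}. For equation \eqref{wave} with $d\le 3$, this effect was found in \cite{BCC22} for time-independent noise. The strongest result in this direction is due to Chen, Deya, Song and Tindel \cite{CDST25}: if $d\le3$ and $\gamma(t)=|t|^{-\alpha_0}$ with $\alpha_0\in(0,1)$, then a solution exists if and only if
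\begin{equation}
\label{CDST}
\int_{\bR^d}\left(\frac{1}{1+|\xi|^2}\right)^{(3-\alpha_0)/2}\mu(d\xi)<\infty.
\end{equation}
(That article also allows $f$ to be a measure and the initial data to vary. We keep the setting of \cite{BS17}.) Recently, Wang, Xia and Zheng \cite{WXZ26} settled the case of rough time-independent noise for $d=1$, and left higher dimensions as an open problem. We are not aware of a theorem going beyond \eqref{Dalang} for a general $\gamma$, or for $d\ge4$, where the fundamental solution is no longer non-negative.

Our goal is to treat both situations. For $p>0$ and $\zeta=(\tau,\xi)\in\bR\times\bR^d$, let
$$\Pi=\nu\times\mu,\qquad Q_p(\zeta)=\frac{1}{(p+i\tau)^2+|\xi|^2},\qquad
\kappa(p)=p\sup_{\zeta'\in\bR^{d+1}}\int|Q_p(\zeta+\zeta')|^2\,\Pi(d\zeta).$$
We prove that, for all $d$, $\gamma$ and $f$, the condition
\begin{equation}
\label{suff}
\lim_{p\to\infty}\kappa(p)=0
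\end{equation}
follows from \eqref{Dalang} and implies global solvability (Theorem \ref{th-suff}). In the other direction, local solvability requires
\begin{equation}
\label{nec}
\int_{\bR^d}\int_{\bR}\frac{\nu(d\tau)\,\mu(d\xi)}{\big(1+(\tau-|\xi|)^2\big)\big(1+(\tau+|\xi|)^2\big)}=\int|Q_1|^2d\Pi<\infty,
\end{equation}
as well as $\mu(\{|\xi|\le R\})=O(R^3)$ (Theorem \ref{th-nec}). We then obtain the following results.
\begin{enumerate}
\item If $d\le3$, then \eqref{nec} is necessary and sufficient for every $\gamma$ and $f$. The same is true for $d=4,5$ if $\limsup_{t\downarrow0}t\gamma(t)/\int_0^t\gamma(s)ds<1$. In particular, the criterion \eqref{CDST} holds for all $d\le5$ (Theorem \ref{th-low}).
\item Let $d$ and $\gamma$ be arbitrary, and let $f$ be a Riesz or fractional kernel of order $\alpha>2$. Then \eqref{wave} is globally solvable if and only if $\alpha<3$ and $\int(1+|\tau|)^{\alpha-3}\nu(d\tau)<\infty$ (Theorem \ref{th-mix}).
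\item If $d\ge7$ and $0<\alpha_0<(d-6)/(d-2)$, then \eqref{CDST} does not even imply local solvability (Theorem \ref{th-counter}).
\item For $\gamma(t)=|t|^{-\alpha_0}$ and $f(x)=|x|^{-\alpha}$, the H\"older exponent $(2-\alpha)/2$ of \cite{BS17} improves to $\min\{1,(3-\alpha_0-\alpha)/2\}$ in every dimension. This is a special case of Theorem \ref{th-Holder}.
\end{enumerate}
We do not know whether \eqref{CDST} is sufficient for $d=6$. For $d\ge4$ and completely arbitrary $\gamma$ and $f$, a gap remains between our necessary and sufficient conditions.

The idea of taking the Laplace transform in time of the chaos kernels, which produces $Q_p$, comes from \cite{BCC22,CDST25} and is also used in \cite{WXZ26}. A supremum over shifts replaces positivity in \cite{CD08,BS17}. Here we combine the two, shifting in both space and time frequencies. The lattice construction in Theorem \ref{th-counter} is modelled on known examples for spherical averages of Fourier transforms of measures \cite{IR07,LR19}.

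The plan is the following. Section \ref{s-prelim} defines the solution, and Section \ref{s-kernels} identifies its chaos kernels. Section \ref{s-sum} proves that \eqref{suff} is sufficient, and Section \ref{s-nec} gives the necessary conditions. Items 1--3 are proved in Section \ref{s-exist} and item 4 in Section \ref{s-Holder}.

We close with some notation. We write $\cF\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$, $B_R=\{x;|x|\le R\}$ and $\Gamma_t=\int_{-t}^t\gamma(s)ds$. The space of smooth functions with compact support is $\cD$. Positive constants $c,C$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. In each dimension we fix an even $\phi\in\cD$ supported in $B_1$, with $\phi\ge0$, $\cF\phi\ge0$ and $\int\phi=1$, and we let $\phi_\e=\e^{-d}\phi(\cdot/\e)$. Then $\cF\phi\le1$ everywhere and $\cF\phi\ge1/2$ on $B_1$. Factoring the denominator of $Q_p$ gives, with absolute constants,
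\begin{equation}
\label{Q-size}
|Q_p(\zeta)|\asymp\frac{1}{(p+|\zeta|)(p+D(\zeta))},\qquad\mbox{where}\quad D(\zeta)=\big||\tau|-|\xi|\big|.
\end{equation}
In particular, if $\kappa(p)$ is finite for one $p$, it is finite for all $p$. If $\gamma(t)=|t|^{-\alpha_0}$, then $\nu(d\tau)=c|\tau|^{\alpha_0-1}d\tau$, and splitting the integral at $|\tau|=|\xi|/2$ gives
\begin{equation}
\label{frac}
\int_\bR|Q_1(\tau,\xi)|^2\nu(d\tau)\asymp(1+|\xi|)^{\alpha_0-3}.
\end{equation}
So in this case \eqref{nec} is the same as \eqref{CDST}.

\section{Preliminaries}
\label{s-prelim}

This section records a consequence of the positivity of $\gamma$ and $f$, and defines the solution. The first lemma is classical.

\begin{lemma}
\label{shift}
Let $k\ge0$ be a locally integrable function on $\bR^d$ which is the Fourier transform of a non-negative tempered measure $m$. There is $C=C(d)$ such that for all $a\in\bR^d$ and $r>0$,
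$$m(a+B_r)\le C\,m(B_r)\qquad\mbox{and}\qquad\int_{a+B_r}k(x)dx\le C\int_{B_r}k(x)dx.$$
\end{lemma}

\noindent{\bf Proof:} The quantity
$$\int\phi\Big(\frac{\xi-a}{r}\Big)m(d\xi)=\Big(\frac r{2\pi}\Big)^d\int e^{ia\cdot x}\cF\phi(rx)k(x)dx$$
is largest at $a=0$. Since $\phi(0)>0$, we get $m(a+B_{cr})\le Cm(B_r)$. A ball of radius $r$ is covered by a bounded number of balls of radius $cr$, which gives the first inequality. For the second, exchange the roles of $m$ and $k$. $\Box$

\vspace{3mm}

By integrating over level sets, it follows that
\begin{equation}
\label{shift2}
\int g(|\xi+a|)\,m(d\xi)\le C\int g(|\xi|)\,m(d\xi)\quad\mbox{for any non-increasing } g\ge0.
\end{equation}
Since $\gamma$ and $f$ are not zero, the lemma shows that $\nu$ and $\mu$ charge every ball centered at the origin. Covering long intervals by short ones, we obtain
\begin{equation}
\label{doubling}
\nu([a,a+1])\le C,\qquad \nu([-r,r])\ge cr\ \ (r\le1),\qquad \Gamma_s\le C\frac sr\,\Gamma_r\ \ (r\le s).
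\end{equation}

Let $\cH$ be the completion of $\cD(\bR^{d+1})$ for the norm
$$\|\varphi\|_\cH^2=\int\gamma(t-s)f(x-y)\varphi(t,x)\varphi(s,y)\,dtdxdsdy=\int|\cF\varphi|^2d\Pi.$$
The noise is an isonormal Gaussian process $W$ on $\cH$. By Lemmas 2.1 and 2.2 of \cite{BS17}, $\cF$ extends to an isometry from $\cH$ onto $\{g\in L^2(\Pi);\,g(-\zeta)=\overline{g(\zeta)}\}$. We identify these two spaces. In the same way we regard $\cH^{\otimes n}$ as a subspace of $L^2(\Pi^n)$, whose norm is denoted by $\|\cdot\|$. For compact $K$, Young's inequality shows that $\cF$ maps $L^2(K)$ continuously into $\cH$.

Let $I_n$ be the multiple Wiener integral and $\delta$ the Skorohod integral. We use the following facts from Chapter 1 of \cite{nualart06}. If $\widetilde g$ is the symmetrization of $g\in\cH^{\otimes n}$, then
\begin{equation}
\label{hyper}
E|I_n(g)|^2=n!\,\|\widetilde g\|^2\le n!\,\|g\|^2,\qquad \|I_n(g)\|_{L^q(\Omega)}\le(q-1)^{n/2}\|I_n(g)\|_{L^2(\Omega)}\quad(q\ge2).
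\end{equation}
Every $W$-measurable $v\in L^2(\Omega;\cH)$ can be written uniquely as $\sum_{n\ge0}I_n(v_n)$, where $v_n\in\cH^{\otimes(n+1)}$ is symmetric in its first $n$ variables, and $E\|v\|_\cH^2=\sum_n n!\|v_n\|^2$. Moreover, $v\in{\rm Dom}\,\delta$ if and only if $\sum_nI_{n+1}(v_n)$ converges in $L^2(\Omega)$, and then $\delta(v)$ is the sum of this series.

Let $G$ be the fundamental solution of the wave equation, so that $\cF G(t,\cdot)(\xi)=\sin(t|\xi|)/|\xi|$. Since $G(t,\cdot)$ is a distribution in general, we define its product with $u$ by regularization. The function $G_\e(t,\cdot)=G(t,\cdot)*\phi_\e$ is jointly continuous and supported in $B_{t+\e}$.

\begin{definition}
\label{def-sol}
{\rm Let $u=\{u(t,x);t\in[0,T],x\in\bR^d\}$ be a jointly measurable family of $W$-measurable random variables with $\sup_{t,x}E|u(t,x)|^2<\infty$. We call $u$ a {\bf solution} of \eqref{wave} on $[0,T]$ if, for each $(t,x)$, the processes
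$$v_\e^{(t,x)}(s,y)=1_{(0,t)}(s)G_\e(t-s,x-y)u(s,y)$$
converge in $L^2(\Omega;\cH)$, as $\e\to0$, to some $v^{(t,x)}\in{\rm Dom}\,\delta$, and $u(t,x)=1+\theta\,\delta(v^{(t,x)})$ a.s.}
\end{definition}

No absolute continuity of $\mu$ is needed. By Proposition \ref{chaos} below, a solution has the same chaos expansion as the solutions of \cite{BS17} and \cite{CDST25}. It is therefore the same random field whenever those articles apply.

\section{The kernels $f_n$}
\label{s-kernels}

Here we compute the chaos kernels of a solution and their Laplace transforms in time.

Given $\zeta_j=(\tau_j,\xi_j)$, $1\le j\le n$, we write $(\sigma_k,\eta_k)=\zeta_1+\ldots+\zeta_k$. The space-time Fourier transform of the kernel $f_n(\cdot,t,x)$ of \cite{BS17} is the following function of $(\zeta_1,\ldots,\zeta_n)$:
$$F_n(t,x)=e^{-i\eta_n\cdot x}\int_{0<t_1<\ldots<t_n<t}\ \prod_{k=1}^ne^{-i\tau_kt_k}\,\frac{\sin((t_{k+1}-t_k)|\eta_k|)}{|\eta_k|}\,dt_1\ldots dt_n,$$
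where $t_{n+1}=t$. We set $F_0=1$ and $\Phi_n(t)=e^{i\sigma_nt+i\eta_n\cdot x}F_n(t,x)$. Since $\sigma_n$ and $\eta_n$ are symmetric functions, $|\widetilde F_n(t,x)|=|\widetilde\Phi_n(t)|$.

\begin{lemma}
For any $n\ge1$, $p>0$ and $\lambda\in\bR$,
\begin{equation}
\label{Laplace}
\int_0^\infty e^{-(p+i\lambda)t}\Phi_n(t)dt=\frac1{p+i\lambda}\prod_{k=1}^nQ_p(\lambda-\sigma_k,\eta_k).
\end{equation}
Consequently, for any $t\ge0$,
\begin{equation}
\label{inversion}
\Phi_n(t)=\frac1{2\pi}\int_\bR\frac{e^{(p+i\lambda)t}}{p+i\lambda}\prod_{k=1}^nQ_p(\lambda-\sigma_k,\eta_k)\,d\lambda.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} We have $\sum_k\tau_k(t-t_k)=\sum_k\sigma_k(t_{k+1}-t_k)$. Hence $\Phi_n$ is the convolution on $[0,\infty)$ of the constant $1$ with the functions $e^{i\sigma_ks}\sin(s|\eta_k|)/|\eta_k|$. This gives \eqref{Laplace}. Its right-hand side is integrable in $\lambda$, so Fourier inversion applies. $\Box$

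\begin{proposition}
\label{chaos}
a) If $u$ is a solution on $[0,T]$, then $\widetilde F_n(t,x)\in\cH^{\otimes n}$ for all $n$ and $t\le T$, and
\begin{equation}
\label{series}
u(t,x)=1+\sum_{n\ge1}\theta^nI_n(\widetilde F_n(t,x)).
\end{equation}
In particular, the solution is unique up to a modification, and
\begin{equation}
\label{must}
\sup_{n\ge1}\ \sup_{t\le T}\ \theta^{2n}n!\,\|\widetilde F_n(t,0)\|^2<\infty.
\end{equation}
b) If $\sum_n\theta^{2n}n!\sup_{t\le T}\|F_n(t,0)\|^2<\infty$, then \eqref{series} defines a solution on $[0,T]$.
\end{proposition}

\noindent{\bf Proof:} Since $F_n(s,y)=e^{-i\eta_n\cdot y}F_n(s,0)$, we have
$$\int_0^t\int_{\bR^d}e^{-i\tau_{n+1}s-i\xi_{n+1}\cdot y}G_\e(t-s,x-y)F_n(s,y)\,dyds=\cF\phi(\e\eta_{n+1})F_{n+1}(t,x).$$
Let $F^*_{n+1}$ be the symmetrization of $F_{n+1}$ in the first $n$ variables. By Fubini's theorem, if the $n$-th kernel of $u(s,y)$ is $\theta^n\widetilde F_n(s,y)$ for all $(s,y)$, then the $n$-th kernel of $v_\e^{(t,x)}$ is
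\begin{equation}
\label{v-kernel}
\theta^n\cF\phi(\e\eta_{n+1})F^*_{n+1}(t,x).
\end{equation}

a) We argue by induction, starting from $Eu(t,x)=1$. As $\e\to0$, \eqref{v-kernel} converges pointwise to $\theta^nF^*_{n+1}(t,x)$, and in $L^2(\Pi^{n+1})$ to the $n$-th kernel of $v^{(t,x)}$. These limits agree. So the $(n+1)$-th kernel of $u(t,x)=1+\theta\delta(v^{(t,x)})$ is $\theta^{n+1}\widetilde F_{n+1}(t,x)$.

b) The series defines a bounded measurable map from $[0,T]\times\bR^d$ into a separable subspace of $L^2(\Omega)$, so it has a jointly measurable version $u$. By \eqref{v-kernel} and dominated convergence, $v_\e^{(t,x)}$ converges in $L^2(\Omega;\cH)$ to the element with kernels $\theta^nF^*_{n+1}(t,x)$. Since \eqref{series} converges, this element is in ${\rm Dom}\,\delta$ and its Skorohod integral is $(u(t,x)-1)/\theta$. $\Box$

\section{Summability of the series}
\label{s-sum}

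In this section we bound $\|F_n(t,x)\|$ in terms of $\kappa$ and deduce the general existence theorem. We begin with an averaging lemma.

\begin{lemma}
\label{average}
For $0<p\le q$, let $V_{p,q}(\zeta)=(p+|\xi|)^{-2}(1+D(\zeta)/q)^{-3/2}$. There is an absolute constant $C$ such that
$$\sup_{\zeta'}\int V_{p,q}(\zeta+\zeta')\Pi(d\zeta)\le Cq\,\kappa(p)\qquad\mbox{and}\qquad\kappa(q)\le C\kappa(p).$$
\end{lemma}

\noindent{\bf Proof:} Let $g(\lambda)=(1+|\lambda|/q)^{-3/2}$. Given $\zeta=(\tau,\xi)$, choose $a$ with $|\tau+a|=|\xi|$ and $|a|=D(\zeta)$. If $|\lambda-a|\le p$, then $g(\lambda)\ge g(a)/3$, and $|Q_p(\tau+\lambda,\xi)|\ge cp^{-1}(p+|\xi|)^{-1}$ by \eqref{Q-size}. Hence
$$V_{p,q}(\zeta)\le Cp\int_\bR g(\lambda)|Q_p(\tau+\lambda,\xi)|^2d\lambda.$$
Replace $\zeta$ by $\zeta+\zeta'$ and integrate. Since $\int g=4q$, this proves the first inequality. The second follows because $|Q_q|^2\le Cq^{-2}V_{p,q}$. $\Box$

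\begin{lemma}
\label{key}
There is an absolute constant $C$ such that for all $n\ge1$, $p>0$, $t\ge0$ and $x\in\bR^d$,
$$\|F_n(t,x)\|^2\le Ce^{2pt}\big(\kappa(p)/p\big)^n.$$
\end{lemma}

\noindent{\bf Proof:} Let $Z_k=(\sigma_k-\lambda,\eta_k)$. Then $Z_k=Z_{k-1}+\zeta_k$ and $|Q_p(\lambda-\sigma_k,\eta_k)|=|Q_p(Z_k)|$. For fixed $\lambda$ and $\zeta_1$, we integrate successively in $\zeta_n,\ldots,\zeta_2$ and obtain
$$\int\prod_{k=2}^n|Q_p(Z_k)|^2\,\Pi(d\zeta_2)\ldots\Pi(d\zeta_n)\le\big(\kappa(p)/p\big)^{n-1}.$$
Now apply Minkowski's inequality to \eqref{inversion}, in the variables $\zeta_2,\ldots,\zeta_n$ only:
$$\|F_n(t,x)\|^2\le e^{2pt}\Big(\frac{\kappa(p)}p\Big)^{n-1}\int H(\zeta)^2\,\Pi(d\zeta),\qquad H(\zeta)=\int_\bR\frac{|Q_p(\tau-\lambda,\xi)|}{|p+i\lambda|}d\lambda.$$
For $a\in\bR$ we have
$$\int_\bR\frac{d\lambda}{(1+|\lambda|)(1+|\lambda-a|)}\le C\,\frac{\log(2+|a|)}{1+|a|}\le C(1+|a|)^{-3/4}.$$
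Since $D(\tau-\lambda,\xi)=\min_\pm|\lambda-(\tau\pm|\xi|)|$, scaling by $p$ gives
\begin{equation}
\label{conv}
\int_\bR\frac{d\lambda}{(p+|\lambda|)(p+D(\tau-\lambda,\xi))}\le\frac Cp\Big(1+\frac{D(\zeta)}p\Big)^{-3/4}.
\end{equation}
By \eqref{Q-size}, it follows that $H^2\le Cp^{-2}V_{p,p}$. Lemma \ref{average} yields $\int H^2d\Pi\le C\kappa(p)/p$. $\Box$

\begin{theorem}
\label{th-suff}
Let $d$, $\gamma$ and $f$ be arbitrary, and let $\kappa_\infty=\limsup_{p\to\infty}\kappa(p)$.

a) If $\kappa(1)<\infty$, then $\kappa_\infty<\infty$, and \eqref{wave} has a unique solution on $[0,T]$ whenever $e^2\theta^2T\kappa_\infty<1$.

b) If \eqref{suff} holds, then \eqref{wave} is globally solvable, and $\sup_{t\le T,\,x\in\bR^d}E|u(t,x)|^q<\infty$ for all $T>0$ and $q\ge2$.

c) Condition \eqref{Dalang} implies \eqref{suff}.
\end{theorem}

\noindent{\bf Proof:} By Lemma \ref{average}, $\kappa_\infty\le C\kappa(1)$. Lemma \ref{key} with $p=n/T$, together with $n!\le n^n$, gives
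$$n!\sup_{t\le T}\|F_n(t,x)\|^2\le C\big(e^2T\kappa(n/T)\big)^n.$$
Parts a) and b) now follow from Proposition \ref{chaos} and \eqref{hyper}.

For c), let $p\ge1$. By \eqref{doubling}, $\int(p+D(\zeta+\zeta'))^{-2}\nu(d\tau)\le C/p$. Hence, by \eqref{Q-size} and \eqref{shift2},
$$\kappa(p)\le C\sup_{\xi'}\int\frac{\mu(d\xi)}{(p+|\xi+\xi'|)^2}\le C\int\frac{\mu(d\xi)}{(p+|\xi|)^2}.$$
Under \eqref{Dalang}, this tends to $0$ by dominated convergence. $\Box$

\section{Necessary conditions}
\label{s-nec}

We now bound the symmetrized kernels from below, in any dimension. The first lemma concerns the first chaos.

\begin{lemma}
\label{first}
For any $T>0$ there is $c>0$ such that $\int_0^T|F_1(t,0)(\zeta)|^2dt\ge c\,|Q_1(\zeta)|^2$ for all $\zeta$.
\end{lemma}

\noindent{\bf Proof:} The function $y(t)=F_1(t,0)(\zeta)$ satisfies $y''+|\xi|^2y=e^{-i\tau t}$. Take $\chi\in\cD((0,T))$ with $\int\chi=1$, multiply by $\chi(t)e^{i\tau t}$ and integrate by parts:
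$$1=\int_0^Ty(t)e^{i\tau t}\big(\chi''+2i\tau\chi'+(|\xi|^2-\tau^2)\chi\big)(t)\,dt.$$
Since $|Q_1(\zeta)|^{-1}\ge\max\{1,2|\tau|,|1+|\xi|^2-\tau^2|\}$, the Cauchy-Schwarz inequality finishes the proof. $\Box$

\vspace{3mm}

For $d\ge4$ the kernels have no sign, so $\gamma$ cannot simply be replaced by a smaller function. The next lemma lets us compare with time-independent noise nevertheless.

\begin{lemma}
\label{compare}
For any $T>0$ there is $K>0$ such that for all $n\ge1$ and $g\in L^2([0,T]^n)$,
$$\Big|\int_{[0,T]^n}g\,\Big|^2\le K^n\,\|g\|_{L^2([0,T]^n)}\,\|\cF g\|_{L^2(\nu^n)}.$$
\end{lemma}

\noindent{\bf Proof:} Let $\cC$ be the operator on $L^2([0,T])$ with kernel $\gamma(t-s)$. It is bounded and non-negative, and $\langle\cC^{\otimes n}g,g\rangle=\|\cF g\|^2_{L^2(\nu^n)}$.

For $n=1$ we have $|\cF g(0)|\le|\cF g(\tau)|+C|\tau|\,\|g\|_{L^2}$. We average this over $[-r,r]$ with respect to $\nu$ and use \eqref{doubling}. For $r\le1$,
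$$|\langle g,1\rangle|\le Cr^{-1/2}\langle\cC g,g\rangle^{1/2}+Cr\|g\|_{L^2}.$$
Let $P_s$ be the spectral projection of $\cC$ on $[0,s]$, with $0<s\le1$. Taking $g=P_s1$ and $r=s^{1/3}$ gives $\|P_s1\|_{L^2}^2\le Cs^{2/3}$. Hence $s^{-1/2}$ is integrable for the spectral measure of the function $1$, which means that $1=\cC^{1/4}\psi$ for some $\psi\in L^2([0,T])$. With $K=\|\psi\|_{L^2}^2$,
$$|\langle g,1^{\otimes n}\rangle|^2\le K^n\|(\cC^{\otimes n})^{1/4}g\|_{L^2}^2\le K^n\|g\|_{L^2}\|(\cC^{\otimes n})^{1/2}g\|_{L^2}.\qquad\Box$$

\begin{theorem}
\label{th-nec}
Let $d$, $\gamma$ and $f$ be arbitrary. If \eqref{wave} is locally solvable, then \eqref{nec} holds and $\mu(B_R)=O(R^3)$ as $R\to\infty$. If it is globally solvable, then $\mu(B_R)=o(R^3)$.
\end{theorem}

\noindent{\bf Proof:} Condition \eqref{nec} follows from \eqref{must} and Lemma \ref{first}. We will find $c,L>0$, depending on $T$ but not on $\theta$, such that
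\begin{equation}
\label{lower}
\sup_{t\le T}n!\,\|\widetilde F_n(t,0)\|^2\ge\big(c\,n^{-3}\mu(B_{Ln})\big)^n\quad\mbox{for all even }n.
\end{equation}
Together with \eqref{must}, this gives $\limsup_{R\to\infty}R^{-3}\mu(B_R)\le C\theta^{-2}$, and both remaining assertions follow.

Let $n$ be even and $R=Ln$. Let $\xi_1,\ldots,\xi_n$ be independent random vectors with the symmetric law $1_{B_R}\mu/\mu(B_R)$. We write ${\bf P}$ and ${\bf E}$ for the corresponding probability and expectation.

{\em Step 1.} We claim that ${\bf P}(\max_k|\eta_k|\le4R)\ge2^{-dn}$. Let $U$ be uniform on $B_{2R}$ and independent of the $\xi_k$. The operator $Sg(y)={\bf E}[(g1_{B_{2R}})(y+\xi_1)]$ is self-adjoint on the $L^2$ space of the law of $U$. By Jensen's inequality for its spectral measure,
$${\bf P}(U+\eta_k\in B_{2R}\mbox{ for all }k\le n)=\langle S^n1,1\rangle\ge\langle S1,1\rangle^n\ge{\bf P}(U\in B_R)^n=2^{-dn}.$$
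This implies the claim.

{\em Step 2.} Let $g_t$ be the symmetrization in $t_1,\ldots,t_n$ of
$$1_{\{0<t_1<\ldots<t_n<t\}}\,{\bf E}\prod_{k=1}^n\frac{\sin((t_{k+1}-t_k)|\eta_k|)}{|\eta_k|},$$
and let $a(t)=\int g_t$. Then $|a(t)|\le t^{2n}/(2n)!$, so that
$$\int_T^\infty e^{-Rt}|a(t)|dt\le e^{-LnT/2}(2/R)^{2n+1}.$$
On the other hand, by \eqref{Laplace} with $\lambda=\tau_1=\ldots=\tau_n=0$ and by Step 1,
$$\int_0^\infty e^{-Rt}a(t)dt=\frac1R\,{\bf E}\prod_{k=1}^n\frac1{R^2+|\eta_k|^2}\ge\frac1R\,(17\cdot2^dR^2)^{-n}.$$
Fix $L=L(T,d)$ so large that the first bound is at most half of the second, for all $n$. Then there is $t\le T$ with $a(t)\ge\frac12(17\cdot2^dR^2)^{-n}\ge c^nn^{-2n}$.

{\em Step 3.} For this $t$, the arithmetic-geometric mean inequality gives $|g_t|\le(T/n)^n/n!$, so $\|g_t\|_{L^2}\le C^nn^{-2n}$. Since the $\xi_k$ are exchangeable, $\cF g_t(\tau_1,\ldots,\tau_n)={\bf E}\widetilde F_n(t,0)$. By Jensen's inequality, $\|\cF g_t\|_{L^2(\nu^n)}\le\mu(B_R)^{-n/2}\|\widetilde F_n(t,0)\|$. Lemma \ref{compare} now yields
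$$c^{2n}n^{-4n}\le K^nC^nn^{-2n}\mu(B_R)^{-n/2}\|\widetilde F_n(t,0)\|.$$
Since $n!\ge(n/e)^n$, this proves \eqref{lower}. $\Box$

\begin{remark}
{\rm The supremum in $\kappa$ has an exact meaning. Replace the constant $1$ in Definition \ref{def-sol} by a plane wave $e^{-i\zeta'\cdot(t,x)}$, allowing complex values. This only replaces $\zeta_1$ by $\zeta_1+\zeta'$ in $F_n$, and the proof of Lemma \ref{key} is unchanged. In view of Lemma \ref{first}, $\kappa(1)<\infty$ if and only if all these equations have solutions on a common interval, with second moments bounded uniformly in $\zeta'$.}
\end{remark}

\section{Existence of the solution}
\label{s-exist}

In this section we compare the sufficient and the necessary conditions. They coincide in the first two cases below. In the third case they do not.

\subsection{The case $d\le5$}

For $d=4,5$ we assume that
\begin{equation}
\label{gamma-cond}
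\limsup_{t\downarrow0}\frac{2t\gamma(t)}{\Gamma_t}<1.
\end{equation}
For $\gamma(t)=|t|^{-\alpha_0}$ the ratio equals $1-\alpha_0$. By Karamata's theorem, \eqref{gamma-cond} holds whenever $\gamma$ is regularly varying at $0$ with a negative index. The key point is that $|Q_p|^2$ is the Fourier transform of a finite signed measure even for $d=5$, where $G$ is not a measure.

\begin{lemma}
\label{explicit}
For $d=3$ and $d=5$ we have $p|Q_p|^2=\cF K_p$, where, with $r=|x|$,
\begin{align*}
K_p(dt,dx)&=\frac{e^{-pr}}{16\pi r}\,1_{\{|t|<r\}}\,dt\,dx&&\mbox{if }d=3,\\
K_p(dt,dx)&=\frac{e^{-pr}}{32\pi^2r^3}\Big[(1+pr)1_{\{|t|<r\}}\,dt-r(\delta_r+\delta_{-r})(dt)\Big]dx&&\mbox{if }d=5.
\end{align*}
Here $\delta_{\pm r}$ are Dirac masses.
\end{lemma}

\noindent{\bf Proof:} Let $z=p+i\tau$ with $\tau\neq0$. The function $Q_p(\tau,\cdot)$ is the Fourier transform of the Green function $Y$ of $z^2-\Delta$, namely
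$$Y(x)=\frac{e^{-zr}}{4\pi r}\quad(d=3),\qquad Y(x)=\frac{(1+zr)e^{-zr}}{8\pi^2r^3}\quad(d=5).$$
Since $Y$ is even, $p|Q_p|^2=-{\rm Im}\,Q_p/(2\tau)$ is the Fourier transform in $x$ of $-{\rm Im}\,Y/(2\tau)$. This function equals, respectively,
$$\frac{e^{-pr}}{16\pi r}\cdot\frac{2\sin(\tau r)}\tau\qquad\mbox{and}\qquad\frac{e^{-pr}}{32\pi^2r^3}\Big[(1+pr)\frac{2\sin(\tau r)}\tau-2r\cos(\tau r)\Big].$$
These are the Fourier transforms in $t$ of the stated measures. The case $\tau=0$ follows by continuity. $\Box$

\begin{theorem}
\label{th-low}
Suppose that $d\le3$, or that $d\in\{4,5\}$ and \eqref{gamma-cond} holds. Then local solvability, global solvability, \eqref{suff} and \eqref{nec} are all equivalent. For $d\ge3$ they are also equivalent to
\begin{equation}
\label{physical}
\int_{|x|\le1}f(x)\,\frac{\Gamma_{|x|}}{|x|^{d-2}}\,dx<\infty.
\end{equation}
In particular, for $\gamma(t)=|t|^{-\alpha_0}$ with $\alpha_0\in(0,1)$, condition \eqref{CDST} is necessary and sufficient for all $d\le5$.
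\end{theorem}

\noindent{\bf Proof:} In view of Theorems \ref{th-suff} and \ref{th-nec}, we must show that \eqref{nec} implies \eqref{suff}, passing through \eqref{physical} when $d\ge3$. In Steps 1--3 we take $d\in\{3,5\}$ and let $w(x)=|x|^{2-d}\Gamma_{|x|}$.

{\em Step 1. (Localization and Parseval's identity)} Fix $\rho\in(0,1/2)$. If $d=5$, take it so small that $2t\gamma(t)\le(1-c)\Gamma_t$ for $0<t\le2\rho$. The function $f\phi(\cdot/\rho)$ has spectral measure $\mu*\psi$, where $\psi\ge0$ is a non-zero Schwartz function. By \eqref{Q-size}, $|Q_p(\tau,\xi+\eta)|\le C(1+|\eta|)^2|Q_p(\tau,\xi)|$ for all $\xi,\eta$ and $p\ge1$. Therefore
$$\int|Q_p(\tau,\xi+\eta)|^2\psi(\eta)d\eta\asymp|Q_p(\tau,\xi)|^2,\quad\mbox{uniformly in }p\ge1.$$
So none of \eqref{suff}, \eqref{nec}, \eqref{physical} is affected if $f$ is replaced by $f\phi(\cdot/\rho)$. We may thus assume that $f$ is supported in $B_\rho$.

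For $\e<\rho$ and any $\zeta'$, we claim that
\begin{equation}
\label{Parseval}
p\int|Q_p(\zeta+\zeta')|^2\cF\phi(\e\xi)\,\Pi(d\zeta)=\int e^{-i\zeta'\cdot(t,x)}\gamma(t)\,(f*\phi_\e)(x)\,K_p(dt,dx).
\end{equation}
If $\gamma$ is replaced by $\gamma*\phi_{\e'}$ and $\nu$ by the finite measure $\cF\phi(\e'\tau)\nu(d\tau)$, this follows from Lemma \ref{explicit} and Fubini's theorem. Let $\e'\to0$. The left-hand side converges by Fatou's lemma and the bound $0\le\cF\phi\le1$. On the right-hand side only $|t|\le2\rho$ contributes, the $t$-marginal of $|K_p|$ has a bounded density, and $\gamma*\phi_{\e'}\to\gamma$ in $L^1_{\rm loc}$. This proves \eqref{Parseval}.

{\em Step 2. (\eqref{nec} implies \eqref{physical})} Take $p=1$ and $\zeta'=0$ in \eqref{Parseval}, and integrate first in $t$. Up to a constant, this produces the weight $e^{-r}\Gamma_r/r$ if $d=3$, and $e^{-r}r^{-3}[(1+r)\Gamma_r-2r\gamma(r)]$ if $d=5$. Both are at least $cw(x)$ for $r=|x|\le2\rho$. Hence $\int(f*\phi_\e)w\le C\int|Q_1|^2d\Pi$, and Fatou's lemma gives $\int fw<\infty$.

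{\em Step 3. (\eqref{physical} implies \eqref{suff})} We first check that $w*\phi_\e\le Cw$. If $|x|\ge2\e$, this follows from $\Gamma_{2r}\le C\Gamma_r$. If $|x|<2\e$, then by \eqref{doubling},
$$(w*\phi_\e)(x)\le C\e^{-d}\int_{B_{3\e}}w\le C\e^{2-d}\Gamma_{3\e}\le C\e^{3-d}\frac{\Gamma_{|x|}}{|x|}\le Cw(x).$$
Let $w_p(x)=e^{-p|x|/2}w(x)$. By the choice of $\rho$, the right-hand side of \eqref{Parseval} has modulus at most $C\int(f*\phi_\e)w_p=C\int f\,(w_p*\phi_\e)$, with $C$ independent of $p$, $\e$ and $\zeta'$. Let $\e\to0$, using Fatou's lemma on the left and dominated convergence on the right. We obtain
$$\kappa(p)\le C\int f(x)w(x)e^{-p|x|/2}dx,$$
which tends to $0$ as $p\to\infty$.

{\em Step 4. (Descent)} For $d=1,2$ we regard $f$ as a function on $\bR^3$, and for $d=4$ as a function on $\bR^5$, constant in the added variables. Its spectral measure is $\mu\times\delta_0$. This leaves \eqref{nec} unchanged and can only increase $\kappa$. So \eqref{nec} implies \eqref{suff} in these dimensions too.

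Finally, let $x\in\bR^4$ and let $w$ be the five-dimensional weight. By \eqref{doubling},
$$c|x|^{-2}\Gamma_{|x|}\le\int_{|y|\le|x|}w(x,y)dy\le\int_\bR w(x,y)dy\le C\frac{\Gamma_{|x|}}{|x|}\int_\bR\frac{dy}{|x|^2+y^2}\le C|x|^{-2}\Gamma_{|x|}.$$
Hence \eqref{physical} holds for $f$ on $\bR^4$ if and only if it holds for its extension to $\bR^5$. $\Box$

\subsection{The case of Gaussian mixtures}

Now $d$ and $\gamma$ are arbitrary. We call $\mu$ a {\em Gaussian mixture} if $\mu=\int N(0,A)\,m(dA)$ for a $\sigma$-finite measure $m$ on the non-negative definite matrices. Since $|\xi|^{-b}=c\int_0^\infty s^{b/2-1}e^{-s|\xi|^2}ds$ for $b>0$, this covers the Riesz and fractional kernels of order $\alpha$:
\begin{equation}
\label{examples}
f(x)=|x|^{-\alpha}\quad(0<\alpha<d),\qquad f(x)=\prod_{j=1}^d|x_j|^{-\alpha_j}\quad\Big(0<\alpha_j<1,\ \alpha=\sum_{j=1}^d\alpha_j\Big).
\end{equation}
In both cases $\mu(B_R)=cR^\alpha$.

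\begin{lemma}
\label{mix}
Let $\mu$ be a Gaussian mixture, $\alpha\in(2,3]$ and $M_p=\sup_{R\ge p}R^{-\alpha}\mu(B_R)$. Then
$$\kappa(p)\le CM_p\int_\bR(p+|\tau|)^{\alpha-3}\nu(d\tau)\quad\mbox{for all }p\ge1.$$
\end{lemma}

\noindent{\bf Proof:} If $X\sim N(0,a)$ is one-dimensional, $y\in\bR$ and ${\rm Re}\,z>0$, then
$$\big|Ee^{-z(X+y)^2}\big|=\frac{|e^{-zy^2/(1+2az)}|}{|1+2az|^{1/2}}\le\frac{2^{1/4}}{(1+2a|z|)^{1/2}}=2^{1/4}Ee^{-|z|X^2}.$$
We diagonalize $A$, integrate with respect to $m$, and use $\mu(B_R)\le M_p(p+R)^\alpha$. For all $\eta\in\bR^d$, this gives
\begin{equation}
\label{dispersive}
\Big|\int e^{-z|\xi+\eta|^2}\mu(d\xi)\Big|\le2^{d/4}\int e^{-|z||\xi|^2}\mu(d\xi)\le CM_p\big(p^\alpha+|z|^{-\alpha/2}\big).
\end{equation}
Let $r=p+|\tau|$. By \eqref{shift2} applied to $\nu$, it suffices to prove that
\begin{equation}
\label{mix-bound}
\int|Q_p(\tau,\xi+\eta)|^2\mu(d\xi)\le CM_p\,p^{-1}r^{\alpha-3}.
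\end{equation}
If $|\tau|\le p$ or $|\xi+\eta|\ge2r$, the integrand is at most $C(r+|\xi+\eta|)^{-4}$. By \eqref{shift2}, the integral of this function is at most $CM_pr^{\alpha-4}$, which is enough.

It remains to treat the region $|\xi+\eta|<2r$ when $|\tau|>p$. Let $b=2p|\tau|$, so that $b\ge pr\ge p^2$. We have
$$|Q_p(\tau,\xi+\eta)|^2=\frac1{2b}\int_\bR e^{-b|v|}e^{-iv(|\xi+\eta|^2+p^2-\tau^2)}dv.$$
Bound the indicator of the region by $e^4e^{-|\xi+\eta|^2/r^2}$ and apply \eqref{dispersive} with $z=r^{-2}+iv$. Since $\alpha>2$, the contribution of the region is at most
$$\frac{CM_p}b\int_\bR e^{-b|v|}\big(p^\alpha+|r^{-2}+iv|^{-\alpha/2}\big)dv\le\frac{CM_p}{pr}\big(p^{\alpha-2}+r^{\alpha-2}\big).$$
This proves \eqref{mix-bound}. $\Box$

\begin{theorem}
\label{th-mix}
Let $d\ge1$ and let $\mu$ be a Gaussian mixture.

a) Suppose that $\mu(B_R)\asymp R^\alpha$ for $R\ge1$, with $\alpha>2$. Then \eqref{wave} is locally solvable if and only if
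\begin{equation}
\label{mix-cond}
\alpha\le3\qquad\mbox{and}\qquad\int_\bR(1+|\tau|)^{\alpha-3}\nu(d\tau)<\infty.
\end{equation}
It is globally solvable if and only if \eqref{mix-cond} holds and $\alpha<3$.

b) Suppose that $\nu$ is finite, as for time-independent noise. Then \eqref{wave} is locally solvable if and only if $\mu(B_R)=O(R^3)$, and globally solvable if and only if $\mu(B_R)=o(R^3)$.
\end{theorem}

\noindent{\bf Proof:} All the sufficiency statements follow from Lemma \ref{mix} and Theorem \ref{th-suff}, with $\alpha=3$ in case b). All the necessity statements follow from Theorem \ref{th-nec}, once we check that in case a), \eqref{nec} implies the integral condition in \eqref{mix-cond}.

The norm of a centered Gaussian vector of rank $k\ge1$ has a density equal to $r^{k-1}$ times a non-increasing function. Hence the image of $\mu$ under $\xi\mapsto|\xi|$ has a density $r^{d-1}g(r)$ on $(0,\infty)$, with $g$ non-increasing. For a large constant $L$ and all $R\ge1$,
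$$R^\alpha\le\mu(B_{LR})-\mu(B_R)\le g(R)(LR)^d.$$
So $g(R)\ge cR^{\alpha-d}$. The shell $|\tau|+1\le|\xi|\le|\tau|+2$ therefore has $\mu$-measure at least $c(1+|\tau|)^{\alpha-1}$. On this shell $|Q_1(\tau,\xi)|^2\ge c(1+|\tau|)^{-2}$, and the conclusion follows. $\Box$

\begin{remark}
\label{Riesz}
{\rm Let $\gamma(t)=|t|^{-\alpha_0}$ with $\alpha_0\in[0,1)$, and let $f$ be as in \eqref{examples}. In every dimension, \eqref{suff} and global solvability are both equivalent to $\alpha_0+\alpha<3$. (For $\alpha\le2$, use Lemma \ref{mix} with an exponent slightly larger than $2$.) For time-independent Riesz noise this is the threshold expected in \cite{WXZ26}.

If $d\in\{4,5\}$, $\gamma=1$ and $3<\alpha<4$, then \eqref{nec} holds but there is no local solution. So \eqref{gamma-cond} cannot be omitted from Theorem \ref{th-low}.}
\end{remark}

\subsection{The case $d\ge7$}

In high dimensions a lattice has so many points on one sphere that all the partial sums $\eta_k$ can have the same length with substantial weight. This resonance can make a single chaos infinite.

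\begin{theorem}
\label{th-counter}
Let $d\ge7$ and $\alpha>2d/(d-2)$. There is a spatial covariance $f$, continuous from $\bR^d$ to $[0,\infty]$ and with absolutely continuous spectral measure, such that
\begin{equation}
\label{alpha-int}
\int_{\bR^d}(1+|\xi|)^{-\alpha}\mu(d\xi)<\infty,
\end{equation}
and \eqref{wave} is not locally solvable for any $\gamma$.
\end{theorem}

\noindent{\bf Proof:} Since $2d/(d-2)<3$, we may assume that $\alpha<3$.

{\em Step 1. (The covariance)} For $j\ge1$, let $N=2^j$ and $L=N^{d/\alpha-1}$. Since $d/\alpha>2$, we have $L>N$, and $L/N\to\infty$ as $j\to\infty$. Define
$$\mu_j(d\xi)=\sum_{k\in\bZ^d}\cF\phi(k/N)\,j^{-d}\,\cF\phi\Big(\frac{\xi-Lk}j\Big)d\xi.$$
By the Poisson summation formula, its Fourier transform is
$$b_j(x)=(2\pi)^{2d}N^d\,\phi(jx)\sum_{l\in\bZ^d}\phi\big(N(Lx+2\pi l)\big).$$
This function is smooth, non-negative and supported in $B_{1/j}$. Its integral is $(2\pi)^d$ times the density of $\mu_j$ at $0$, which is bounded in $j$ because $L\ge j$. The inequality $1+L|k|\le(1+|\xi|)(1+|\xi-Lk|)$ gives
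$$\int\frac{\mu_j(d\xi)}{(1+|\xi|)^\alpha}\le Cj^\alpha\sum_{k\in\bZ^d}\frac{\cF\phi(k/N)}{(1+L|k|)^\alpha}\le Cj^\alpha\big(1+L^{-\alpha}N^{d-\alpha}\big)\le Cj^3.$$
Hence $f(x)=|x|^{-1}+\sum_{j\ge1}j^{-5}b_j(x)$ is locally integrable, smooth away from $0$, and tends to $\infty$ at $0$. Its spectral measure is absolutely continuous and satisfies \eqref{alpha-int}.

{\em Step 2. (The resonant set)} By assumption, $\beta=d-2-2d/\alpha$ is positive. Fix an integer $n$ with $n\beta>2d/\alpha$. From now on $j$ is large, and constants do not depend on $j$.

There are at least $cN^d$ points $k\in\bZ^d$ with $N/4\le|k|\le N/2$, and $|k|^2$ takes at most $N^2$ values on them. So there is a set $S$ of at least $cN^{d-2}$ such points with the same length. Let $r=L|k|$ for $k\in S$. Then $r\asymp N^{d/\alpha}$ and $L^2/r\to\infty$.

Let $E_j$ be the union, over $k_1,\ldots,k_n\in S$, of the disjoint sets
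$$\big\{(\zeta_1,\ldots,\zeta_n);\ |\tau_l|\le1/j\mbox{ and }|\xi_l-L(k_l-k_{l-1})|\le1/j\mbox{ for all }l\le n\big\},$$
where $k_0=0$. Since $|k_l-k_{l-1}|\le N$ and $\cF\phi\ge1/2$ on $B_1$, \eqref{doubling} gives
\begin{equation}
\label{mass}
\Pi^n(E_j)\ge c\,\big(j^{-2d-6}N^{d-2}\big)^n.
\end{equation}

{\em Step 3. (Symmetrization causes no cancellation)} Fix $T>0$ and a non-zero $\chi\ge0$ in $\cD((0,T))$. The function $X(\lambda)=\int\chi(t)e^{(1+i\lambda)t}dt$ is rapidly decreasing. Take a point of $E_j$, permute its coordinates arbitrarily, and let $(\sigma_l,\eta_l)$ and $\Phi_n$ refer to the permuted point. By \eqref{inversion} with $p=1$,
\begin{equation}
\label{test}
r^{n+1}\int\chi(t)e^{-irt}\Phi_n(t)dt=\frac1{2\pi}\int_\bR X(\lambda)\,\frac r{1+i(r+\lambda)}\prod_{l=1}^nr\,Q_1(r+\lambda-\sigma_l,\eta_l)\,d\lambda.
\end{equation}
We have $|\sigma_l|\le n/j$, and $|\eta_l-Lq_l|\le n/j$ for some $q_l\in\bZ^d$ with $L|q_l|\le4nr$. So for fixed $\lambda$, as $j\to\infty$ and uniformly on $E_j$,
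$$\frac1{r\,Q_1(r+\lambda-\sigma_l,\eta_l)}=\frac{L^2|q_l|^2-r^2}r+2i(1+i\lambda)+o(1).$$
The first term on the right is an integer multiple of $L^2/r$. It is therefore either zero or of modulus at least $L^2/r$, which tends to infinity. Call the permutation {\em resonant} if this term is zero for every $l$.

Since $|Q_1(s,\eta)|\le|1+is|^{-1}$, each of the $n+1$ factors after $X(\lambda)$ in \eqref{test} is bounded by $C(1+|\lambda|)$. We apply dominated convergence to the supremum of the error over $E_j$. It shows that, uniformly on $E_j$, \eqref{test} equals $\ell+o(1)$ for resonant permutations and $o(1)$ for the others, where
$$\ell=\frac1{i(2i)^n}\cdot\frac1{2\pi}\int_\bR\frac{X(\lambda)}{(1+i\lambda)^n}d\lambda=\frac1{i(2i)^n}\int_0^T\chi(t)\frac{t^{n-1}}{(n-1)!}dt\neq0.$$
The identity permutation is resonant, because then $q_l=k_l\in S$. Averaging over all permutations and using the Cauchy-Schwarz inequality, we get $\int_0^T|\widetilde\Phi_n(t)|^2dt\ge c\,r^{-2n-2}$ on $E_j$. By \eqref{mass},
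$$\int_0^T\|\widetilde F_n(t,0)\|^2dt\ge c\,j^{-(2d+6)n}\,2^{j(n\beta-2d/\alpha)}$$
for all large $j$. So the left-hand side is infinite, and \eqref{must} fails for all $\theta,T>0$. $\Box$

\begin{remark}
{\rm Taking $\alpha=3-\alpha_0$ shows that \eqref{CDST} is not sufficient when $d\ge7$ and $\alpha_0<(d-6)/(d-2)$. Moreover, $2d/(d-2)\to2$ as $d\to\infty$. Hence, whatever $\gamma$ is, Dalang's exponent $\alpha=2$ is the largest one for which \eqref{alpha-int} alone guarantees a solution in all dimensions.}
\end{remark}

\section{H\"older continuity}
\label{s-Holder}

This last section shows that correlation in time also improves the regularity of the solution. We assume that for some $\alpha_0\in(0,1]$ and $h\in(0,1]$,
\begin{equation}
\label{nu-cond}
\nu([a,a+1])\le C(1+|a|)^{\alpha_0-1}\quad\mbox{for all }a\in\bR,
\end{equation}
\begin{equation}
\label{mu-cond}
\int_{\bR^d}(1+|\xi|)^{2h+\alpha_0-3}\mu(d\xi)<\infty.
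\end{equation}
Condition \eqref{nu-cond} holds for $\gamma(t)=|t|^{-\alpha_0}$ with $\alpha_0<1$. By \eqref{doubling}, it holds with $\alpha_0=1$ for every $\gamma$.

\begin{lemma}
\label{weighted}
Assume \eqref{nu-cond} and \eqref{mu-cond}, and let $\omega_p(\zeta)=(p+|\zeta|)^h$. For all $p\ge1$ and $\zeta'$,
$$\int|\omega_pQ_p|^2(\zeta+\zeta')\,\Pi(d\zeta)\le\frac{\kappa_h(p)}p\,\omega_p(\zeta')^2,\qquad\mbox{where}\quad\kappa_h(p)=C\big(\kappa(p)+p^{-2h}\big).$$
\end{lemma}

\noindent{\bf Proof:} If $|\zeta|\le10(p+|\zeta'|)$, then $\omega_p(\zeta+\zeta')\le11\,\omega_p(\zeta')$. This region gives the term $\kappa(p)$. Outside it, by \eqref{Q-size}, the integrand is at most
$$C(1+|\xi|)^{2h-2}\big(p+D(\zeta+\zeta')\big)^{-2}.$$
We integrate the last factor with respect to $\nu$. By \eqref{nu-cond}, the range $|\tau|\ge|\xi|/2$ contributes at most $Cp^{-1}(1+|\xi|)^{\alpha_0-1}$. In the range $|\tau|<|\xi|/2$ we have $|\xi|\ge p$ and $D(\zeta+\zeta')\ge|\xi|/4$. Its contribution is at most $C|\xi|^{\alpha_0-2}$, which obeys the same bound. By \eqref{mu-cond}, the outer region contributes at most $C/p\le Cp^{-1-2h}\omega_p(\zeta')^2$. $\Box$

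\begin{theorem}
\label{th-Holder}
a) Assume \eqref{suff}, \eqref{nu-cond} and \eqref{mu-cond}. For any $T>0$ and $q\ge2$ there is $C$ such that for all $t,t'\in[0,T]$ and $x,x'\in\bR^d$,
\begin{equation}
\label{increment}
\|u(t,x)-u(t',x')\|_{L^q(\Omega)}\le C\big(|t-t'|+|x-x'|\big)^h.
\end{equation}
Hence $u$ has a modification which is locally H\"older continuous in $(t,x)$ of every order less than $h$.

b) Let $\gamma(t)=|t|^{-\alpha_0}$ with $\alpha_0\in(0,1)$. If a solution on $[0,T]$ satisfies \eqref{increment} with $q=2$, then \eqref{mu-cond} holds with $h$ replaced by any $h'\in(0,h)$.
\end{theorem}

\begin{remark}
{\rm Assumption \eqref{suff} follows from \eqref{mu-cond} if $\alpha_0=1$. It also follows from \eqref{mu-cond} if $\gamma(t)=|t|^{-\alpha_0}$ and either $d\le5$ or $f$ is as in \eqref{examples}; see Theorem \ref{th-low} and Remark \ref{Riesz}. The case $\alpha_0=1$ is Theorem 8.3 of \cite{BS17}. For $\gamma(t)=|t|^{-\alpha_0}$ and the kernels \eqref{examples}, we obtain every order less than $\min\{1,(3-\alpha_0-\alpha)/2\}$. For Riesz kernels this is the exponent found in \cite{CT14} for additive noise.}
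\end{remark}

\noindent{\bf Proof of Theorem \ref{th-Holder}:} a) Let $p\ge1$, $s=|t-t'|+|x-x'|$ and $Z_k=(\sigma_k-\lambda,\eta_k)$. By \eqref{inversion},
$$F_n(t,x)=\frac1{2\pi}\int_\bR\frac{e^{pt-iZ_n\cdot(t,x)}}{p+i\lambda}\prod_{k=1}^nQ_p(\lambda-\sigma_k,\eta_k)\,d\lambda.$$
The increment of the exponential between $(t,x)$ and $(t',x')$ has modulus at most $2e^{pT}s^h\omega_p(Z_n)$. We repeat the proof of Lemma \ref{key}, using Lemma \ref{weighted} for the integrals in $\zeta_n,\ldots,\zeta_2$. Each integration moves the weight from $Z_k$ to $Z_{k-1}$. We obtain
$$\|F_n(t,x)-F_n(t',x')\|^2\le e^{2pT}s^{2h}\Big(\frac{\kappa_h(p)}p\Big)^{n-1}\int\left(\int_\bR\frac{|\omega_pQ_p|(\tau-\lambda,\xi)}{|p+i\lambda|}d\lambda\right)^2\Pi(d\zeta).$$
Since $h\le1$ and $p\ge1$, \eqref{Q-size} gives $|\omega_pQ_p|(\zeta)\le C(1+|\xi|)^{h-1}(1+D(\zeta))^{-1}$. By \eqref{conv} with $p=1$, the last integral is at most
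$$C\int(1+|\xi|)^{2h-2}(1+D(\zeta))^{-3/2}\,\Pi(d\zeta).$$
Splitting at $|\tau|=|\xi|/2$ and using \eqref{nu-cond}, we find $\int(1+D(\zeta))^{-3/2}\nu(d\tau)\le C(1+|\xi|)^{\alpha_0-1}$. So the integral is finite by \eqref{mu-cond}. The choice $p=n$ now gives
$$n!\,\|F_n(t,x)-F_n(t',x')\|^2\le Cs^{2h}\,n\,e^{2nT}\kappa_h(n)^{n-1}.$$
Since $\kappa_h(n)\to0$, summing with the help of \eqref{hyper} proves \eqref{increment}. Kolmogorov's criterion provides the modification.

b) We keep only the first chaos of $u(t,z)-u(t,0)$ and integrate over $t\in[0,T]$. By Lemma \ref{first} and \eqref{frac},
$$\int_{\bR^d}|1-e^{-i\xi\cdot z}|^2(1+|\xi|)^{\alpha_0-3}\mu(d\xi)\le C|z|^{2h}.$$
Multiply by $|z|^{-d-2h'}$ and integrate over $B_1$. The right-hand side stays finite. On the left, $\int_{B_1}|1-e^{-i\xi\cdot z}|^2|z|^{-d-2h'}dz\ge c|\xi|^{2h'}$ for $|\xi|\ge1$. This gives \eqref{mu-cond} with $h'$. $\Box$

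\end{document}
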